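# Exterior products of algebraic cycles and complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenschon and Saito proved that a cycle with nonzero Abel–Jacobi class has nonzero exterior product with any independently varying divisor class. We extend this to cycles and higher cycles of arbitrary depth in the Leray filtration, and we determine the exceptions exactly. In codimension two, the exceptions are the divisors varying in a power of a CM elliptic curve. In higher codimension, they are the divisors varying in a CM abelian variety.

## 1. Introduction

Chow groups and cohomology have rational coefficients. Let $k\subset\mathbb C$ be algebraically closed, let $X,Y$ be smooth connected projective $k$-varieties, and let $K,L$ be finitely generated extensions of $k$. Given
$$\alpha\in CH^p(X_K,m),\qquad \beta\in CH^q(Y_L,m'),$$
we ask whether $\alpha\times\beta$ is nonzero over the fraction field of $K\otimes_kL$. Ordinary cycles are the case $m=m'=0$. Chow groups inject under field extension. So if $K,L\subset\mathbb C$ are algebraically independent over $k$, we are asking whether the product is nonzero over $\mathbb C$.

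Spreading $\alpha$ over a smooth $k$-variety $U$ with function field $K$ gives its *refined class* in absolute Hodge cohomology,
$$cl(\alpha)\in\varinjlim_U H_{\mathcal H}^{2p-m}((X\times U)_{\mathbb C},\mathbb Q(p)).$$
This is the version in [RS1, Remark 1.5(ii)]. If it is nonzero, its position in the Leray filtration is the *depth* of $\alpha$. Depths 0 and 1 correspond to the cohomology class and the Abel–Jacobi (or regulator) class.

### Known results

* Rosenschon and Saito [RS1, Theorems 2.6 and 3.3], refining an argument of Nori, prove nonvanishing when both factors have depth at most 1 and one of them has a nonzero cohomology class of degree at most 1 along its base. Their Theorem 0.1 is the case of two homologically trivial divisors, with $\alpha\ne0$ defined over $k$ and $\beta$ not.
* Kerr [Ke] treats zero-cycles, with $k=\overline{\mathbb Q}$ in his main statements. His Theorem 1′ allows any $\beta$ inducing a nonzero holomorphic form, when $\alpha$ is constant with nonzero Albanese class. His Theorem 2′ allows both factors to have arbitrary depth. It assumes the generalized Hodge conjecture (GHC); a version without GHC is in his §4. When $\alpha$ is detected by a higher Abel–Jacobi class, he requires this class to survive in a further "skew" quotient.
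* Kerr and Lewis [KL, Theorem 6.2] multiply a constant higher cycle by a zero-cycle inducing a nonzero holomorphic form. In a direction we do not pursue, [RS2] allows $Y$ not to be defined over $k$ when $K=k$ and $m>0$.

### New results

We call $\alpha$ *visible* if the transcendental part of its refined class is nonzero, in the precise sense of Definition 2.1. Visibility implies $cl(\alpha)\neq0$. It is **equivalent** to $cl(\alpha)\ne0$ if $p\le2$, and also for all ordinary cycles if GHC holds. Every cycle of depth at most 1 is visible (Proposition 2.3).

For $\beta\in\operatorname{Pic}^0(Y)(L)$, let $B_\beta\subset\operatorname{Pic}^0(Y)$ be the smallest abelian subvariety modulo which $\beta$ is defined over $k$. Call an abelian variety $B$ *$p$-exceptional* in the following cases:

| Codimension | Condition on $B$ |
|---|---|
| $p=1$ | $B=0$ |
| $p=2$ | $B$ is isogenous to $E^j$, $j\ge0$, for a CM elliptic curve $E$ |
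| $p\ge3$ | $B$ is of CM type (or zero) |

**Theorem A.** *Let $p\ge1$.*

*(a) If $\alpha\in CH^p(X_K,m)$ is visible and $B_\beta$ is not $p$-exceptional, then $\alpha\times\beta$ is visible. In particular it is nonzero.*

*(b) Let $B$ be $p$-exceptional. For suitable $k$ and $K$, there is a visible zero-cycle $\alpha$ on a product of $p$ curves such that $\alpha\times\beta=0$ for all $Y$ with $B\subset\operatorname{Pic}^0(Y)$, all $L$, and all $\beta\in B(L)$.*

Theorem 0.1 of [RS1] is the case $p=1$, $m=0$, $K=k$ of (a). Since the product is again visible, (a) can be iterated with any number of independent divisors whose $B_\beta$ are not of CM type.

Part (b) for $p\ge3$ uses the Hodge conjecture for CM abelian varieties, which is the main theorem of the recent preprint [OAI]. Nothing else depends on it. Without it, our construction still gives a product that is not visible (Remark 5.2), so (a) is sharp as stated in any case.

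The second factor can also have arbitrary codimension and depth. Spread $\beta$ over a smooth $V$, and let $H\subset H^t(V)$ be the image of the degree $t$ Künneth component of its cohomology class. Suppose $F^tH\neq0$. For a zero-cycle, this says that $\beta$ induces a nonzero holomorphic $t$-form. Let $\Phi$ be the set of characters of the centre of $\operatorname{End}_{HS}(H)$ that occur in $F^tH$, and consider the condition
$$\sigma\Phi\cap\Phi\ne\emptyset\quad\text{for every }\sigma\in\operatorname{Aut}(\mathbb C).\tag{O}$$
It holds, for example, if that centre is $\mathbb Q$.

**Theorem B.** *If $H$ satisfies (O), then $\alpha\times\beta$ is visible for every visible $\alpha$. If $\alpha$ has depth at most 1, condition (O) is unnecessary.*

Thus Kerr's skew quotient can be dropped under (O), in all codimensions and for higher cycles. The full statement, Theorem 4.1, also includes his condition, and recovers the nonvanishing assertions of [RS1, Theorems 2.6, 3.3] and [Ke, Theorems 1′, 2′]. The following example lies outside his condition and shows both sides of the dichotomy.

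**Corollary C.** *Let $E$ be a CM elliptic curve. For suitable $k$, there are a curve $C/k$ and a nonzero zero-cycle $\alpha$ on $(E\times C)_{k(E)}$ with the following property. For every smooth projective curve $C'/k$, with generic point $y$ and $o\in C'(k)$,*
$$\alpha\times(y-o)=0\iff \operatorname{Jac}(C')\text{ is isogenous to a power of }E.$$

The use of the top Hodge filtration step to pass to the generic point comes from [RS1] and [Ke]. The new ingredients are Lemma 3.1, which adapts the classical matrix-coefficient argument for Cartan products, and the construction in §5. That construction combines Griffiths' use of Lefschetz pencils [Gr] with a CM twisting related to van Geemen's half twists [vG].

## 2. Visible cycles

Let $\mathcal D$ be the bounded derived category of graded-polarizable mixed $\mathbb Q$-Hodge structures. Pure structures are semisimple, and $\operatorname{Ext}^i=0$ for $i\ge2$. So every $A\in\mathcal D$ is the sum of its shifted cohomology objects, and there are natural exact sequences
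$$0\to\operatorname{Ext}^1(G,H^{r-1}A)\to\operatorname{Hom}_{\mathcal D}(G[-r],A)\to\operatorname{Hom}(G,H^rA)\to0.\tag{1}$$
We write $F^iN$ for $F^iN_{\mathbb C}$. This is an exact functor of $N$.

The cohomology of a $k$-variety means that of its complexification. We use the complexes $R\Gamma(-)\in\mathcal D$, their Künneth isomorphisms, and the cycle class maps to
$$H^i_{\mathcal H}(-,\mathbb Q(p))=\operatorname{Hom}_{\mathcal D}(\mathbb Q,R\Gamma(-)(p)[i]).$$
These are compatible with pullbacks, products and correspondences [Be, Le, RS1].

For smooth connected $U$, the space $F^sH^s(U)$ consists of the logarithmic $s$-forms [D1]. We will use the following two facts.

**(F)** *One has $F^{s+1}H^s(U)=0$. Pullback by a dominant morphism of smooth connected varieties is injective on $F^sH^s$.*

Put $M_\alpha=(R\Gamma(X)(p)[2p-m])^\vee$. The class of a spread of $\alpha$ is a morphism
$$c_\alpha:M_\alpha\to R\Gamma(U),$$
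and $c_{\alpha\times\beta}=c_\alpha\otimes c_\beta$ up to sign. The structure
$$H^r(M_\alpha)=H_{2p-m-r}(X)(-p)$$
is pure of weight $r+m$ and has $F^{p+1}=0$. The depth of $\alpha$ is the least $r$ such that $c_\alpha$ is nonzero on $\tau_{\le r}M_\alpha$ for every $U$.

**Definition 2.1.** A *test of degree $r$* is a morphism $\iota:G[-r]\to M_\alpha$ with $G$ simple, $F^rG\ne0$ and $H^r(\iota)\neq0$. The cycle $\alpha$ is *visible* if, for some $U$ and some test, $c=c_\alpha\iota$ satisfies one of the following.

* **(I)** The map $H^r(c):G\to H^r(U)$ is nonzero.
* **(II)** $H^r(c)=0$, and $c$ comes from a class $\tilde e\in\operatorname{Ext}^1(G,N)$ for a substructure $N\subset H^{r-1}(U)$. Moreover, $N$ has a simple quotient $P$ with $F^{r-1}P\neq0$ such that the image $e\in\operatorname{Ext}^1(G,P)$ of $\tilde e$ is nonzero.

Every test has degree $r\le p$, because $F^{p+1}H^r(M_\alpha)=0$.

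**Lemma 2.2.** *Conditions (I) and (II) persist when $U$ is shrunk, and each implies $c\ne0$. Hence a visible cycle has nonzero refined class.*

*Proof.* In case (I), $H^r(c)$ is injective, so it is nonzero on $F^rG$. Apply (F).

In case (II), let $U'\subset U$ be dense and open, and let $N_0=\ker(N\to H^{r-1}(U'))$. By (F), $F^{r-1}N_0=0$. So $N_0$ cannot surject onto $P$, and it maps to zero in $P$. Thus (II) holds on $U'$ with $N/N_0$.

Finally, $\operatorname{Hom}(G,H^{r-1}(U)/N)=0$, since $G$ is simple with $F^rG\ne0$ and the target has $F^r=0$. So $\operatorname{Ext}^1(G,N)$ injects into $\operatorname{Ext}^1(G,H^{r-1}(U))$, and $c\neq0$. ∎

**Proposition 2.3.** *Suppose $cl(\alpha)\neq0$, and let $r$ be the depth. Then $\alpha$ is visible, by a test of degree $r$, in each of these cases:*

*(a) $r\le1$;*

*(b) $p\le2$;*

*(c) $m=0$, and GHC holds for $X$ and for a smooth projective model $S$ of $K$.*

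*Proof.* Shrink $U$ so that $c_\alpha$ vanishes on $\tau_{<r}M_\alpha$. Then for $\iota:G[-r]\to M_\alpha$, the composite $c_\alpha\iota$ depends only on $H^r(\iota)$. By splitting $M_\alpha$, we find a simple $G\subset H^r(M_\alpha)$ and a lift $\iota$ such that $c=c_\alpha\iota$ is nonzero for every $U$. Put $i=2p-m-r$.

*Claim.* If $Z\to X_{\mathbb C}$ is a morphism with $Z$ smooth projective, possibly disconnected, and $\dim Z<p-m$, then $G$ is not contained in the image of $H_i(Z)(-p)$.

Indeed, spreading out and specializing does not change this image, so we may take $Z\to X$ defined over $k$. The pullback $\alpha|_Z$ lies in $CH^p(Z_K,m)=0$. If $G$ lay in the image, semisimplicity would let us choose $\iota$ to factor through $M_{\alpha|_Z}$. This would give $c=0$ for small $U$, which proves the claim.

If $r>p$, then $i<p-m$. By weak Lefschetz, a linear section of dimension $\min(i,\dim X)$ then contradicts the claim. So $r\le p$.

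Suppose $F^rG=0$. Since $G$ has weight $r+m$, this forces $r\ge m+2$, which excludes (a). In case (b) it forces $p=r=2$ and $m=0$, and $G$ is spanned by a Hodge class in $H_2(X)$. Such a class is algebraic by hard Lefschetz and the $(1,1)$ theorem, contradicting the claim. In case (c), all Hodge types $(a,b)$ of $G$ have $a,b\ge1$. By GHC, $G$ is then supported in dimension $p-1$, again contradicting the claim. Thus $\iota$ is a test.

Assume (I) fails. In cases (a) and (b), choose a minimal $N\subset H^{r-1}(U)$ from which $c$ comes, and any simple quotient $P$ of $N$. Minimality gives $e\ne0$. Since $r\le2$, every simple subquotient of $H^{r-1}(U)$ has $F^{r-1}\neq0$. So (II) holds.

In case (c), extend $\alpha$ to $X\times S$. By (F), the resulting map $G\to H^r(S)$ is zero. So $c$ comes from $\operatorname{Ext}^1(G,N)$, where $N$ is the image of $H^{r-1}(S)$ in $H^{r-1}(U)$. For small $U$, GHC shows that every simple summand of $N$ has $F^{r-1}\ne0$; as before, the supporting divisor can be taken over $k$. So (II) holds. ∎

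## 3. A lemma on Hodge structures

For a pure polarizable Hodge structure $A$, write $A=A_{\ge n}\oplus A_{<n}$. Here $A_{\ge n}$ is the sum of the simple substructures with $F^n\ne0$, and $A_{<n}$ is the sum of the others.

Let $G,P$ be simple and $H$ pure, with $F^aG$, $F^bP$ and $F^tH$ all nonzero. Restricting and projecting $f\otimes1_H$ defines a morphism of Hodge structures between internal Homs,
$$\theta:\underline{\operatorname{Hom}}(G,P)\to\underline{\operatorname{Hom}}\big((G\otimes H)_{\ge a+t},\,(P\otimes H)_{\ge b+t}\big).$$
Let $\Sigma\subset\underline{\operatorname{Hom}}(G,P)$ be the largest substructure such that every $f\in\Sigma_{\mathbb C}$ maps $F^aG$ into $\bigoplus_{i<b}P^{i,j}$.

**Lemma 3.1.** *One always has $\ker\theta\subset\Sigma$. Moreover, $\theta$ is injective in each of these cases:*

*(i) $H$ satisfies (O).*

*(ii) $\dim P=1$.*

*(iii) $b=t=1$, both $P$ and $H$ have type $\{(1,0),(0,1)\}$, and there is no CM elliptic curve $E$ with $P\cong H^1(E)$ and $H\cong H^1(E)^j$.*

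*Proof.* Let $\mathbf M$ be the group of complex points of the Mumford–Tate group of $G\oplus P\oplus H$. It is connected and reductive. The group $\operatorname{Aut}(\mathbb C)$ acts semilinearly on the complexification of every tensor construction on $G,P,H$, and it normalizes $\mathbf M$. A complex subspace is stable under both groups if and only if it is the complexification of a Hodge substructure.

Let $A_n^*\subset A_{\mathbb C}^*$ be the space of linear forms that vanish on $A^{i,j}$ for all $i<n$. Then $F^nA\subset(A_{\ge n})_{\mathbb C}$, and $A_n^*$ annihilates $(A_{<n})_{\mathbb C}$. Both statements remain true for the translates of $F^nA$ and $A^*_n$ by $g\sigma$, where $g\in\mathbf M$ and $\sigma\in\operatorname{Aut}(\mathbb C)$.

Take $f\in(\ker\theta)_{\mathbb C}$ and
$$v\in F^aG,\quad h\in F^tH,\quad\lambda\in P_b^*,\quad\kappa\in H_t^*.$$
Then $v\otimes h\in F^{a+t}(G\otimes H)$ and $\lambda\otimes\kappa\in(P\otimes H)^*_{b+t}$. Therefore
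$$\langle g'\tau\lambda,\,f(g\sigma v)\rangle\cdot\langle g'\tau\kappa,\,g\sigma h\rangle=0\tag{2}$$
for all $g,g'\in\mathbf M$ and $\sigma,\tau\in\operatorname{Aut}(\mathbb C)$.

Decompose $H_{\mathbb C}=\bigoplus_\rho H_\rho$ under the centre of $\operatorname{End}_{HS}(H)$. The $H_\rho$ are the isotypic components for $\mathbf M$. Each is irreducible under the joint action of $\mathbf M$ and $\operatorname{End}_{HS}(H)$. Since $F^tH$ is stable under $\operatorname{End}_{HS}(H)$, its $\mathbf M$-translates span $\bigoplus_{\rho\in\Phi}H_\rho$. So for fixed $\sigma$, the vectors $g\sigma h$ span $\bigoplus_{\rho\in\sigma\Phi}H_\rho$. Dually, for fixed $\tau$, the forms $g'\tau\kappa$ span $\bigoplus_{\rho\in\tau\Phi}H_\rho^*$.

If $\sigma\Phi$ meets $\tau\Phi$, we can therefore choose $h,\kappa$ so that the second factor of (2) is a nonzero regular function of $(g,g')$. The variety $\mathbf M\times\mathbf M$ is irreducible, so the first factor vanishes identically:
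$$\sigma\Phi\cap\tau\Phi\neq\emptyset\ \Longrightarrow\ \langle g'\tau\lambda,f(g\sigma v)\rangle=0\quad\text{for all }g,g',v,\lambda.\tag{3}$$
Taking $\sigma,\tau,g,g'$ to be the identity gives $\ker\theta\subset\Sigma$.

Since $G$ and $P$ are simple, the vectors $g\sigma v$ span $G_{\mathbb C}$ and the forms $g'\tau\lambda$ span $P^*_{\mathbb C}$ as all the data vary. In case (i), (3) applies to every pair $\sigma,\tau$, so $f=0$. In case (ii), taking $\tau=\sigma$ already gives $f=0$.

For (iii), suppose $f\ne0$. The kernel is stable under $\mathbf M$ and $\operatorname{Aut}(\mathbb C)$. After translating $f$, we may therefore assume that $x=f(v)\neq0$ for some $v\in F^aG$. Then
$$x\otimes H^{1,0}\subset((P\otimes H)_{<2})_{\mathbb C}.$$
The structure $(P\otimes H)_{<2}$ has type $(1,1)$, so $\mathbf M$ acts on it by scalars. Hence $\mathbf M$ preserves the line $\mathbb Cx$ and acts on $H^{1,0}$ by scalars. By conjugation, it acts on $H^{0,1}$ by scalars too.

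The rational algebra spanned by the Mumford–Tate group in $\operatorname{End}_{\mathbb Q}(H)$ thus has dimension 2. Its real points contain the complex structure, so it is an imaginary quadratic field. The lines in $H$ over this field are mutually isomorphic Hodge substructures. So $H\cong H^1(E)^j$ with $E$ a CM elliptic curve. Finally, $P\otimes H$ contains a nonzero Hodge class and $P$ is simple, so $P\cong H^1(E)$. This is the excluded case. ∎

## 4. Nonvanishing

**Theorem 4.1.** *Let $H\subset H^t(V)$ be the image of $H^t(c_\beta)$, and suppose $F^tH\ne0$. If $\alpha$ satisfies (I), then $\alpha\times\beta$ is visible. If $\alpha$ satisfies (II), with data $r,G,P,e$, then $\alpha\times\beta$ is visible provided that, for $(a,b)=(r,r-1)$, either*

* *one of the conditions (i)–(iii) of Lemma 3.1 holds, or*
* *the class $e\in\operatorname{Ext}^1(\mathbb Q,\underline{\operatorname{Hom}}(G,P))$ remains nonzero modulo $\Sigma$.*

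For zero-cycles, the last alternative is Kerr's skew-quotient condition.

*Proof.* By semisimplicity and (1), there is $\iota':H[-t]\to M_\beta$ such that $c'=c_\beta\iota'$ induces the inclusion $H\subset H^t(V)$. For any simple $G'\subset(G\otimes H)_{\ge r+t}$, the restriction of $\iota\otimes\iota'$ to $G'[-r-t]$ is a test of degree $r+t$ for $\alpha\times\beta$. Its composite with $c_{\alpha\times\beta}$ is the restriction of $c\otimes c'$.

In case (I), the map $G\otimes H\to H^{r+t}(U\times V)$ is injective and $F^{r+t}(G\otimes H)\ne0$. So such a $G'$ exists, and it satisfies (I).

In case (II), naturality of (1) gives a factorization
$$c:\ G[-r]\xrightarrow{\ \tilde e\ }N[1-r]\xrightarrow{\ u\ }R\Gamma(U),$$
where $u$ induces the inclusion of $N$. Hence $c\otimes c'=(u\otimes c')\circ(\tilde e\otimes1_H)$. In other words, $c\otimes c'$ comes, up to sign, from
$$\tilde e\otimes1_H\in\operatorname{Ext}^1(G\otimes H,N\otimes H),\qquad N\otimes H\subset H^{r+t-1}(U\times V).$$
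The component of this class in
$$\operatorname{Ext}^1\big((G\otimes H)_{\ge r+t},(P\otimes H)_{\ge r+t-1}\big)$$
is $\theta_*e$. By semisimplicity, $\theta_*e=0$ only if $e$ comes from $\operatorname{Ext}^1(\mathbb Q,\ker\theta)$. Lemma 3.1 excludes this.

So there are simple summands $G'$ of $(G\otimes H)_{\ge r+t}$ and $P'$ of $(P\otimes H)_{\ge r+t-1}$ for which the component in $\operatorname{Ext}^1(G',P')$ is nonzero. The data $G'$, $N\otimes H$, $P'$ satisfy (II). ∎

**Proof of Theorem B.** The first assertion is Theorem 4.1 with condition (i). For the second, Proposition 2.3 gives a test of degree at most 1. In case (II) we then have $P=H^0(U)=\mathbb Q$, so condition (ii) applies. ∎

**Lemma 4.2.** *If an abelian variety $B\neq0$ is not of CM type, then $H=H^1(B)$ satisfies (O) with $t=1$.*

*Proof.* It suffices to treat one isotypic factor that is not of CM type. So assume that the centre $\mathcal Z$ of $\operatorname{End}_{HS}(H)$ is a field. Since $H_{\mathbb C}=H^{1,0}\oplus H^{0,1}$, every embedding of $\mathcal Z$ lies in $\Phi\cup\overline\Phi$.

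If $\Phi\cap\overline\Phi=\emptyset$, each $H_\rho$ has a single Hodge type. The Mumford–Tate group then lies in the torus $\mathcal Z^\times$, so $B$ is of CM type, a contradiction. Hence $|\Phi|>\frac12[\mathcal Z:\mathbb Q]$, and any two translates of $\Phi$ meet. ∎

**Proof of Theorem A(a).** Spread $\beta$ to a morphism $V\to\operatorname{Pic}^0(Y)$. The Poincaré class identifies $H^1(c_\beta)$ with the pullback $H^1(\operatorname{Pic}^0Y)\to H^1(V)$. Its image is $H\cong H^1(B_\beta)\ne0$.

Apply Theorem 4.1 with $t=1$. Only case (II) needs discussion, and there $1\le r\le p$.

* If $r=1$, then $P=\mathbb Q$, and (ii) applies.
* If $r=2$, then $P$ is a simple subquotient of $H^1(U)$. Either $P=\mathbb Q(-1)$ and (ii) applies, or $P$ has type $\{(1,0),(0,1)\}$. In the latter case (iii) applies: since $p\ge2$, $B_\beta$ is not isogenous to a power of a CM elliptic curve.
* If $r\ge3$, then $B_\beta$ is not of CM type, and (i) applies by Lemma 4.2. ∎

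## 5. The exceptional cases

### Motives with coefficients

We use contravariant Chow motives over $\mathbb C$, with the following standard facts.

1. Cycle classes give a tensor functor $R$ from Chow motives to $\mathcal D$, with $R\,h(X)=R\Gamma(X)$. For $\alpha\in CH^{\dim X}(X\times S)=\operatorname{Hom}(h(X),h(S))$, Poincaré duality identifies $R(\alpha)$ with $c_\alpha$.
2. The motives $h^1(A)$ of abelian varieties form a full subcategory equivalent to the polarizable Hodge structures of type $\{(1,0),(0,1)\}$. Each is a summand of the motive of a curve, and $h^1(A)^\vee(-1)\cong h^1(A)$ [Sc].
3. A homologically trivial endomorphism of a summand of the motive of an abelian variety is nilpotent [Ki].

Write $H(M)$ for the cohomology of a motive $M$. Let $\Lambda\subset\mathbb C$ be a Galois CM field with Galois group $\Gamma$. Motives with a $\Lambda$-action form a rigid tensor category under $\otimes_\Lambda$, and so do objects of $\mathcal D$ with a $\Lambda$-action. The functor $R$ respects these structures.

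A *CM type* is a function $\phi:\Gamma\to\{0,1\}$ with $\phi(\sigma)+\phi(\bar\sigma)=1$. Let $h_\phi$ be the $h^1$ of a CM abelian variety, of rank one over $\Lambda$, whose $\sigma$-eigenline has Hodge type $(\phi(\sigma),1-\phi(\sigma))$. The Hodge types of eigenlines add under $\otimes_\Lambda$, and $h_\phi^\vee(-1)\cong h_{1-\phi}$.

**Lemma 5.1.** *Let $\phi\neq\psi$ be CM types. There are an abelian variety $J$ with $\operatorname{End}(J)=\mathbb Z$ and a $\Lambda$-linear morphism*
$$\gamma:h_\phi\otimes h^1(J)\to h_\psi\qquad\text{with }R(\gamma)\ne0.$$

*Proof.* Put $M=h_\phi\otimes_\Lambda h_{1-\psi}$. Duality, a polarization of $J$, and the trace of $\Lambda$ give
$$\operatorname{Hom}_\Lambda(h_\phi\otimes h^1(J),h_\psi)\cong\operatorname{Hom}_\Lambda(M,h^1(J)\otimes\Lambda)\cong\operatorname{Hom}(M,h^1(J)),$$
compatibly with $R$. It therefore suffices to find a morphism $M\to h^1(J)$ with nonzero realization.

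The motive $M$ is a summand of $h(W)$ for a product $W$ of two curves, with $H(M)\subset H^2(W)$. Since $\phi\ne\psi$, we have $F^2H(M)\ne0$. Choose a simple $G_0\subset H(M)$ with $F^2G_0\neq0$.

Take a Lefschetz pencil of hyperplane sections of $W$, and restrict it to a smooth family $\mathcal C\to T$ with $T\subset\mathbb A^1$ open. For $z\in T$, put $V_z=H^1(C_z)/H^1(W)$. The structure $G_0$ maps to zero in $H^2(C_z)$. So its preimage in $H^2(W,C_z)$ is an extension
$$0\to V_z\to\mathcal E_z\to G_0\to0.\tag{4}$$

*The extension (4) splits for at most countably many $z$.* Suppose otherwise. On the universal cover of $T$ there are countably many flat $\mathbb Q$-linear splittings, and each respects the Hodge filtration on a closed analytic subset. So one of them is a Hodge splitting everywhere. It is unique, because $\operatorname{Hom}(G_0,V_z)=0$ by weights. It is therefore monodromy invariant.

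Since $T$ is an affine curve, the Leray spectral sequence now lifts each $x\in G_0$ to $H^2(W\times T,\mathcal C)$. The image of this lift in $H^2(W\times T)$ is $x+y$ with $y\in H^1(W)\otimes H^1(T)$, and it vanishes on $\mathcal C$. So the image of $G_0$ in $H^2(\mathcal C)$ lies in the image of $H^1(W)\otimes H^1(T)$. The latter is pure of weight 3, so $G_0$ maps to zero. This contradicts (F), because $\mathcal C\to W$ is dominant.

In particular $V_z\ne0$. The monodromy on $V_z$ is Zariski dense in the symplectic group [D3, 5.10]. For very general $z$, the Mumford–Tate group of $V_z$ contains a finite-index subgroup of the monodromy [D2, 7.5], so $\operatorname{End}_{HS}(V_z)=\mathbb Q$. Fix such a $z$ for which (4) is nonsplit, and choose $J$ with $H^1(J)=V_z$. Consider
$$M\to h(W)\to h(C_z)\to h^1(J).$$

Suppose its realization is zero. Let $\iota$ be the composite $G_0[-2]\to R(M)\to R\Gamma(W)$. By (1), its image in $\operatorname{Hom}(G_0[-2],R\Gamma(C_z))$ is a class in $\operatorname{Ext}^1(G_0,H^1(C_z))$. This class dies in $\operatorname{Ext}^1(G_0,V_z)$, so it comes from a class in $\operatorname{Ext}^1(G_0,H^1(W))$.

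Subtract the latter class from $\iota$. We obtain a morphism that still induces the inclusion $G_0\subset H^2(W)$ and now vanishes in $R\Gamma(C_z)$. It lifts to $R\Gamma(W,C_z)$ and splits (4), a contradiction. ∎

### Proof of Theorem A(b)

The case $p=1$ is trivial. The case $p>3$ follows from $p=3$ by multiplying $\alpha$ by a $k$-point of $(\mathbb P^1)^{p-3}$. This preserves visibility, by Theorem B with $t=0$ and $H=\mathbb Q$. So let $p=s+1$ with $s\in\{1,2\}$.

**Step 1: two CM motives.** We choose $\Lambda$, a decomposition $h^1(B)\otimes\Lambda=\bigoplus_jh_{\omega_j}$, and motives $Q_1,Q_2$ of weight $s$ and rank one over $\Lambda$. They will satisfy $F^sH(Q_i)\ne0$ and the following property.

$(*)$ *For every $j$, one of $Q_1\otimes_\Lambda h_{\omega_j}$ and $Q_2\otimes_\Lambda h_{\omega_j}$ is a summand of $h(Z)(-1)$ for some smooth projective $Z$.*

*Case $s=1$.* Here $B$ is isogenous to a power of a CM elliptic curve $E$. Take $\Lambda=\operatorname{End}(E)_{\mathbb Q}$, with its two CM types $\phi$ and $\psi=1-\phi$. Put $Q_1=h_\phi$ and $Q_2=h_\psi$.

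Each $\omega_j$ is $\phi$ or $\psi$. So one of the two motives in $(*)$ is $h_\phi\otimes_\Lambda h_\psi$, whose cohomology is isomorphic to $\mathbb Q(-1)^2$. This isomorphism and its inverse are algebraic by the $(1,1)$ theorem on $E\times E$. Their composite on $h_\phi\otimes_\Lambda h_\psi$ is invertible by fact 3. This proves $(*)$.

*Case $s=2$.* Here $B$ is of CM type. Choose a Galois CM field $\Lambda_0$ such that $h^1(B)\otimes\Lambda_0$ is a sum of rank-one objects. Put $\Lambda=\Lambda_0(\sqrt d)$, where $d$ is a positive integer with $\sqrt d\notin\Lambda_0$. Then $\omega_j(\sigma)$ depends only on $\sigma|_{\Lambda_0}$.

Let $\epsilon$ generate $\operatorname{Gal}(\Lambda/\Lambda_0)$, and put $x=1$ and $y=\bar\epsilon$ in $\Gamma$. The elements $x,\bar x,y,\bar y$ are distinct, and
$$\omega_j(x)+\omega_j(y)=1\quad\text{for all }j.\tag{5}$$
Choose a CM type $\chi$ with $\chi(x)=\chi(y)=1$. Writing $\delta_x$ for the indicator function of $x$, put
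$$\phi=1-\chi+\delta_x-\delta_{\bar x},\qquad\psi=1-\chi+\delta_y-\delta_{\bar y}.$$
These are distinct CM types. Set
$$Q_1=h_\chi\otimes_\Lambda h_\phi,\qquad Q_2=h_\chi\otimes_\Lambda h_\psi.$$
Both have $F^2\ne0$, since $(\chi+\phi)(x)=(\chi+\psi)(y)=2$.

Suppose $\omega_j(x)=0$. Then $\omega'=\omega_j+\delta_x-\delta_{\bar x}$ is a CM type, and $\chi+\phi+\omega_j=1+\omega'$. Therefore
$$H(Q_1\otimes_\Lambda h_{\omega_j})\cong H(h_{\omega'})(-1).\tag{6}$$
By [OAI], every rational Hodge class on a complex CM abelian variety is algebraic. So (6) and its inverse are induced by morphisms of motives. By fact 3, $Q_1\otimes_\Lambda h_{\omega_j}$ is then a summand of $h_{\omega'}(-1)$.

If $\omega_j(x)=1$, then $\omega_j(y)=0$ by (5), and the same argument applies to $Q_2$. This proves $(*)$.

**Step 2: the cycle.** Apply Lemma 5.1 to $\phi,\psi$. Put $\tilde\gamma=\gamma$ if $s=1$, and $\tilde\gamma=1_{h_\chi}\otimes_\Lambda\gamma$ if $s=2$. Thus
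$$\tilde\gamma:Q_1\otimes h^1(J)\to Q_2.$$
We have $R(\tilde\gamma)\ne0$; for $s=2$ this holds because $R(h_\chi)$ is invertible for $\otimes_\Lambda$.

The source of $\tilde\gamma$ is a summand of $h(X)$ for a product $X$ of $s+1$ curves. Its target is a summand of $h(S)$ for a product $S$ of $s$ curves. So $\tilde\gamma$ defines a class in $CH^{s+1}(X\times S)$.

Choose an algebraically closed $k\subset\mathbb C$ of finite transcendence degree over which $B$ and all the varieties, cycles and rational equivalences above are defined. Let $\alpha$ be the resulting zero-cycle on $X_{k(S)}$. We use the same letter for its spread on $X\times S$.

**Step 3: $\alpha$ is visible.** The morphism $R(\tilde\gamma)$ is a nonzero element of
$$\operatorname{Ext}^1\big(H(Q_1)\otimes H^1(J),\,H(Q_2)\big).$$
For each of these two Hodge structures, the algebra of $\Lambda$-linear Hodge endomorphisms is $\Lambda$. This is because the $H(Q_i)$ are invertible over $\Lambda$ and $\operatorname{End}(J)=\mathbb Z$. Isotypic projectors are $\Lambda$-linear, so both structures are isotypic.

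Hence every simple summand of the first has $F^{s+1}\ne0$, and every simple summand of the second has $F^s\neq0$. A nonzero component between simple summands gives (II), with $U=S$, $r=s+1$ and $N=H(Q_2)$.

**Step 4: the products vanish.** Since $\tilde\gamma$ is $\Lambda$-linear,
$$\tilde\gamma\otimes1_{h^1(B)}=\bigoplus_j\tilde\gamma\otimes_\Lambda1_{h_{\omega_j}}.\tag{7}$$
By $(*)$, the source or the target of each term is a summand of a motive of the form $h(Z)(-1)$. So (7) factors through $h(Z)(-1)$ for a single smooth projective $Z$, possibly disconnected.

Let $B\subset\operatorname{Pic}^0(Y)$, and let $\mathcal P\in CH^1(Y\times B)$ be the normalized Poincaré class. Since $(1\times[n])^*\mathcal P=n\mathcal P$, the morphism $\mathcal P:h(Y)^\vee(-1)\to h(B)$ factors through $h^1(B)$. Consequently
$$\alpha\times\mathcal P:h(X)\otimes h(Y)^\vee(-1)\to h(S\times B)$$
factors through (7), and hence through a morphism $w:h(Z)(-1)\to h(S\times B)$.

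On a component $Z_i$ of $Z$, the morphism $w$ is a class in $CH^{\dim Z_i+1}(Z_i\times S\times B)$. For any field $\Omega\supset k$, its pullback along an $\Omega$-point of $S\times B$ lies in
$$CH^{\dim Z_i+1}(Z_{i,\Omega})=0.$$
Take the point formed by the generic point of $S$ and $\beta\in B(L)$. This gives $\alpha\times\beta=0$. ∎

**Proof of Corollary C.** Use the cycle constructed for $s=1$. Both $Q_i$ are isomorphic to $h^1(E)$ as rational motives, so we may take $X=E\times C$ and $S=E$. The cycle does not depend on the power of $E$. It satisfies (II) with $r=2$ and $P=H^1(E)$.

For $\beta=y-o$ we have $B_\beta=\operatorname{Jac}(C')$. If this is isogenous to a power of $E$, the product vanishes by Step 4. Otherwise it is nonzero, by Theorem 4.1 with condition (iii). ∎

**Remark 5.2.** For $s=2$, the product is not visible even without [OAI]. Indeed, $c_{\alpha\times\beta}$ factors through the realization of (7), which is a sum of morphisms $G_j[-4]\to P_j[-3]$. By (6) and its analogue for $Q_2$, each $j$ has $F^4G_j=0$ or $F^3P_j=0$.

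Since $\operatorname{Ext}^2=0$, only a test of degree 4 can give a nonzero composite $c$. Such a test $G$ maps to zero in every $G_j$ with $F^4G_j=0$. Hence $c$ comes from $\operatorname{Ext}^1(G,N_1)$ for some $N_1\subset H^3(U\times V)$ with $F^3N_1=0$. So (I) fails. If (II) held, the proof of Lemma 2.2 would show that $c$ remains nonzero modulo $N_1$, a contradiction.
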